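\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Tz}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{C*-diagonals in $\cZ$-stable ASH-algebras}
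\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable approximately subhomogeneous C*-algebra which absorbs the Jiang--Su algebra has a C*-diagonal, and hence is the C*-algebra of a twisted \'etale equivalence relation. No assumption is made on ideals, dimension or $K$-theory. In particular, every AH-algebra has a C*-diagonal after tensoring with the Jiang--Su algebra.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Kumjian and Renault \cite{Kum,Ren}, a separable C*-algebra has a C*-diagonal precisely when it is the reduced C*-algebra of a twisted principal \'etale groupoid. For classifiable simple C*-algebras, the existence problem is now settled. Li \cite{Li} constructed Cartan subalgebras in all of them and C*-diagonals in the stably finite ones. Evington and Sibbel \cite{ES} found C*-diagonals in the purely infinite ones, and Ivanov and Raad \cite{IR} removed the twist from Li's models. In each case one builds a groupoid whose C*-algebra has a prescribed invariant, and then applies the classification theorem.

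No such theorem is available for general non-simple approximately homogeneous (AH) or approximately subhomogeneous (ASH) algebras, so one has to work with the given connecting maps. Li and Raad \cite{LR} began this programme. They obtained C*-diagonals in unital AH-algebras whose connecting maps are maximally homogeneous or of generalized diagonal form. They also treated arbitrary connecting maps over base spaces of dimension at most one, by perturbing them. In higher dimensions there are topological obstructions. For instance, there is a $2$-homogeneous C*-algebra over $S^4$ with no Cartan subalgebra \cite[\S~6.4]{Ren}.

We prove that all obstructions disappear after tensoring with the Jiang--Su algebra $\cZ$, an operation which preserves the ideal lattice, $K$-theory and traces.

\begin{introthm}[see Theorem~\ref{thm:main}]
\label{intro:main}
For every separable ASH-algebra $A$, the C*-algebra $A\otimes\cZ$ has a C*-diagonal. Thus every separable $\cZ$-stable ASH-algebra is isomorphic to $C^*_r(G,\Sigma)$ for a twist $\Sigma$ over a second countable, locally compact, Hausdorff, principal \'etale groupoid $G$.
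\end{introthm}

Stably finite classifiable C*-algebras are exactly the simple separable $\cZ$-stable ASH-algebras. Theorem~\ref{intro:main} therefore removes simplicity from Li's theorem in the stably finite case. Classification enters our proof only to recognize $\cZ$ itself.

In \cite{LR}, C*-diagonals were obtained in unital AH-algebras with bounded dimension, the ideal property and torsion-free $K$-theory. If there are no elementary subquotients, the condition on $K$-theory can be dropped.

\begin{introcor}[see Corollary~\ref{cor:ideal}]
Every separable AH-algebra with bounded dimension, the ideal property and no non-zero elementary subquotient has a C*-diagonal.
\end{introcor}

The example over $S^4$ shows that $\cZ$ cannot be omitted from Theorem~\ref{intro:main}. Nor can ``ASH'' be replaced by ``type~I'': the tensor product of the Toeplitz algebra with $\cZ$ has no C*-diagonal (Proposition~\ref{prop:toeplitz}).

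Here is an outline of the proof. Let $C$ be a subhomogeneous C*-algebra with a C*-diagonal. To make a finite-dimensional representation of $C$ compatible with diagonals, one has to choose a decomposition into irreducible subspaces. This cannot be done continuously in a family. So we pass to the space of \emph{all} choices, which carries a tautological diagonal, and then map back to the original algebra by means of projection-valued measures on this space. The choices for a single representation form a product of manifolds $U(n)/(\Tz\wr S_n)$. These are rationally acyclic, so that the obstructions are torsion and vanish after tensoring with a matrix algebra. This would give the theorem with the universal UHF-algebra in place of $\cZ$.

Since $\cZ$ contains no non-trivial matrix algebra, a second idea is needed. By Snaith's theorem \cite{Sna}, the obstructions are also annihilated by a power of the Bott element. Hence they vanish after tensoring with a suitable vector bundle $V$ whose $K$-theory class is \emph{indivisible}. Joining the two solutions along an interval gives a solution over a dimension drop algebra built from $\End(V)$ and $M_N$, and indivisibility allows us to embed this algebra into $\cZ$.

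The topological input is due to Segal \cite{Seg73,Seg74,Seg77}, Snaith \cite{Sna}, and Dadarlat and N\'emethi \cite{DN}. Passing to $\cZ$ by interpolation along an interval follows R{\o}rdam and Winter \cite{RW}. The use of neighbourhood retract properties of representation spaces follows \cite{ENST}. Stable homotopy theory is applied to groupoid models in a different way in \cite{IR}.

\section{Preliminaries}

\subsection{ASH-algebras}
\label{ss:ASH}

A C*-algebra is subhomogeneous if its irreducible representations have bounded finite dimension. A separable C*-algebra is ASH if it has a \emph{filtration}, i.e., an increasing sequence of subhomogeneous subalgebras with dense union. In the unital case we take these subalgebras to contain the unit. Homomorphisms need not be unital unless we say so.

We say that $B$ is obtained from $B_0$ by \emph{attaching a cell} if
\begin{equation}
\label{eq:cell}
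B=\{(b,f)\in B_0\oplus C(X,M_k): f|_{X_0}=\partial(b)\},
\end{equation}
where $X$ is compact and metrizable, $X_0\subseteq X$ is closed, and $\partial\colon B_0\to C(X_0,M_k)$ is a homomorphism. Every finitely generated unital subhomogeneous C*-algebra is obtained from $0$ by attaching finitely many cells (\cite[Theorem~1.5]{NW} and \cite[Theorem~2.16]{Phi}).

The algebra $\cZ$ is simple and nuclear, has a unique trace $\tau_\cZ$, and satisfies $\cZ\cong\cZ^{\otimes\infty}$. It has a filtration by dimension drop algebras with unbounded matrix sizes \cite{JS}. Every unital, simple, separable, nuclear, $\cZ$-stable C*-algebra which satisfies the UCT and has a unique trace, $K_0=\Zz[1]$ and $K_1=0$ is isomorphic to $\cZ$ (see \cite{CGSTW}).

\subsection{C*-diagonals and frames}

Let $D$ be a unital abelian subalgebra of a unital C*-algebra $C$. A normalizer is an element $n\in C$ with $nDn^*\cup n^*Dn\subseteq D$, and $D$ is regular if the normalizers span a dense subspace. We say that $D$ has the extension property if each character of $D$ extends uniquely to a state of $C$. In that case $D$ is maximal abelian, there is a unique conditional expectation $P\colon C\to D$, and the extension of a character $\chi$ is $\chi\circ P$ \cite[Corollary~2.7]{ABG}. Both properties pass to quotients.

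The subalgebra $D$ is a \emph{C*-diagonal} if it is regular, has the extension property, and $P$ is faithful. In the non-unital case, $D$ must also contain an approximate unit. A \emph{Cartan map} $(C,D)\to(C',D')$ is a unital homomorphism sending $D$ into $D'$ and normalizers to normalizers.

\begin{definition}
A frame in $M_k$ is a set $E$ of pairwise orthogonal rank one projections. We write $1_E$ for its sum, $D_E$ for its span, and $M_E=1_EM_k1_E$. We call $E$ a frame for a homomorphism $\pi\colon C\to M_k$ if $\pi$ is a Cartan map $(C,D)\to(M_E,D_E)$.
\end{definition}

The frames in $M_k$ form a finite disjoint union of homogeneous spaces of $U(k)$.

\begin{lemma}
\label{lem:frames}
Let $C$ be unital and subhomogeneous, and let $D\subseteq C$ be regular with the extension property.
\begin{enumerate}
\item[(i)] If $\pi$ is irreducible, then $\pi(D)$ is maximal abelian and $\pi(P(c))$ is the diagonal part of $\pi(c)$. In particular, $D$ is a C*-diagonal.
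\item[(ii)] The frames for a homomorphism $\pi\colon C\to M_k$ correspond bijectively to the unordered decompositions of $\pi(1)\Cz^k$ into pairwise orthogonal irreducible subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A unit vector in the range of a minimal projection of $\pi(D)$ defines a state which extends a character $\chi$, and therefore equals $\chi\circ P$. Orthogonal vectors define different states, so the minimal projections have rank one. The formula for $\pi(P(c))$ follows, and it shows that $P$ is faithful.

(ii) Given a decomposition, the minimal projections of the restrictions of $\pi(D)$ to the summands form a frame for $\pi$. Conversely, let $E$ be a frame for $\pi$ and let $\xi$ be a unit vector in one of its lines. The state given by $\xi$ is the unique extension of a character, so it is pure, and $\pi(C)\xi$ is irreducible. For each normalizer $n$, the vector $\pi(n)\xi$ lies in a line of $E$. Hence $\pi(C)\xi$ is a sum of lines of $E$. Any two such subspaces are equal or orthogonal, so they form a decomposition. By (i), the two constructions are mutually inverse.
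\end{proof}

\subsection{C*-diagonals in inductive limits}

We need a variant of the inductive limit theorem of \cite{BL,Li} which allows quotients and ideals.

\begin{lemma}
\label{lem:limit}
Let $(C_n,D_n)$ be an inductive system of unital subhomogeneous C*-algebras with C*-diagonals, connected by Cartan maps. If $A$ is a quotient of $\varinjlim C_n$, then $A$ and all of its ideals have C*-diagonals.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frames}(i), the image $\bar D_n$ of $D_n$ in $A$ is a C*-diagonal of the image $\bar C_n$ of $C_n$. The closure $D$ of $\bigcup\bar D_n$ is regular and has the extension property. Its expectation $P$ restricts to that of $\bar C_n$.

Let $v$ be a normalizer and $\chi$ a character of $D$ with $\chi(v^*v)\neq0$. The state $a\mapsto\chi(P(v^*av))/\chi(v^*v)$ is multiplicative on $D$, so it factors through $P$. It follows that $P(v^*av)=v^*P(a)v$ for all $a$. Hence the closed left ideal $\{a:P(a^*a)=0\}$ is two-sided. It meets each $\bar C_n$ trivially, so it is zero. Thus $D$ is a C*-diagonal.

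An ideal $I$ of $A$ is the closure of the union of the ideals $I_n=I\cap\bar C_n$. By Lemma~\ref{lem:frames}(i), $P$ maps $I_n$ into itself and preserves its strictly positive elements. So $P(I)=D\cap I$, and $D\cap I$ contains an approximate unit for $I$. The elements $dv$, with $d\in D\cap I$ and $v$ a normalizer of $D$, normalize $D\cap I$ and span a dense subspace of $I$. The extension property is inherited. Hence $D\cap I$ is a C*-diagonal of $I$.
\end{proof}

\subsection{Neighbourhood retracts}
\label{ss:ENR}

We use the following standard facts \cite{Bor}. A compact metrizable space is a Euclidean neighbourhood retract (ENR) if and only if it is finite-dimensional and locally contractible. It is then a retract of a finite simplicial complex. Finite products and mapping cylinders of compact ENRs are ENRs.

A map from a closed subset of a metrizable space into an open subset of an ENR extends to a neighbourhood. If it is homotopic to a map which extends to the whole space, then it does so too. The same holds for sections of locally trivial bundles with such fibres over compact metrizable spaces.

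Finally, a compact ENR has a \emph{local path function}. This is a continuous function $\lambda(x,y,s)$, defined for $s\in[0,1]$ and $(x,y)$ near the diagonal, with $\lambda(x,y,0)=x$, $\lambda(x,y,1)=y$ and $\lambda(x,x,s)=x$.

\section{Building blocks}

\begin{definition}
A building block is a finitely generated, unital, subhomogeneous C*-algebra $C$ with a C*-diagonal $D$ and the following property.
\begin{enumerate}
\item[$(*)$] For every ideal $I$ of finite codimension, finite set $\cF\subseteq C$ and $\varepsilon>0$, there are $a\in I$ and a point-norm continuous path $(h_s)_{s\in[0,1]}$ of Cartan maps $C\to C$ such that $h_0=\id$, $\|h_s(c)-c\|<\varepsilon$ for all $c\in\cF$ and all $s$, and every finite-dimensional representation $\pi$ with $\|\pi(a)\|<1$ vanishes on $h_1(I)$.
\end{enumerate}
\end{definition}

The algebras $0$ and $\Cz$ are building blocks. All others that we need arise as follows. Let $(C_0,D_0)$ be a building block. Let $F$ be a compact ENR and $S\subseteq F$ a closed subset with a collar, so that $S=S\times\{0\}\subseteq S\times[0,1]\subseteq F$ with $S\times[0,1)$ open. Let $w\mapsto E_w$ be a continuous family of frames in $M_r$ over $F$, with $E_{(z,t)}=E_z$ on the collar. Let $\theta\colon C_0\to C(S,M_r)$ be a homomorphism such that $E_z$ is a frame for $\theta_z$ for each $z\in S$. Put
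\begin{equation}
\label{eq:block}
\begin{aligned}
C_1&=\{(c,f)\in C_0\oplus C(F,M_r): f|_S=\theta(c),\ f(w)\in M_{E_w}\text{ for all }w\},\\
D_1&=\{(c,f)\in C_1: c\in D_0,\ f(w)\in D_{E_w}\text{ for all }w\}.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:block}
$(C_1,D_1)$ is a building block.
\end{lemma}

\begin{proof}
As $F$ embeds into a Euclidean space, $C_1$ is finitely generated. Its irreducible representations are those of $C_0$ and the non-zero evaluations at points of $F\setminus S$. The subalgebra $D_1$ contains the central functions $w\mapsto g(w)1_{E_w}$, $g\in C_0(F\setminus S)$. So all states extending a given character of $D_1$ factor through $C_0$, or all of them factor through the same evaluation. As $D_1$ maps onto $D_0$ and onto $D_{E_w}$ for $w\notin S$, the extension property follows. We also see that $(c,f)$ is a normalizer if and only if $c$ and all $f(w)$ are normalizers.

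A normalizer $n\in C_0$ lifts to the normalizer $(n,f)$, where $f(z,t)=(1-t)\theta_z(n)$ on the collar and $f=0$ elsewhere. The kernel of $C_1\to C_0$ is densely spanned by normalizers, because the family of frames is locally trivial. By Lemma~\ref{lem:frames}(i), $D_1$ is a C*-diagonal.

We verify $(*)$. The ideal has the form $I=\{(c,f):c\in I_0,\ f(w_1)=\dots=f(w_n)=0\}$ with $w_j\in F\setminus S$. Take $a_0$ and $(h_s^0)$ for $I_0$. Choose a small $\tau>0$ and small disjoint neighbourhoods $U_j$ of the points $w_j$, disjoint from $S\times[0,3\tau]$. On $U_j$, choose continuous unitaries $v(w)$ with $v(w_j)=1$ and $v(w)E_{w_j}v(w)^*=E_w$.

By local contractibility and the collar, there is a homotopy $\gamma_s\colon F\to F$ with $\gamma_0=\id$ and the following properties. It maps each $U_j$ into itself and moves only a compact subset of it, and $\gamma_1$ is constantly $w_j$ on a neighbourhood $U_j'$. On $S\times[0,3\tau]$ it reparametrizes the second coordinate, fixing the endpoints, and $\gamma_1(z,t)=z$ for $t\leq2\tau$. Elsewhere it is the identity.

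The first half of our path sends $(c,f)$ to $(c,f_s)$, where
\[
f_s(w)=\Ad\big(v(w)v(\gamma_s(w))^*\big)f(\gamma_s(w))\quad\text{for }w\in U_j,
\]
and $f_s=f\circ\gamma_s$ elsewhere. In the second half, we replace $c$ by $h_s^0(c)$, and the value at $(z,t)$, $t\leq2\tau$, by $\theta_z(h^0_{s\chi(t)}(c))$. Here $\chi\colon[0,1]\to[0,1]$ is continuous, equal to $1$ on $[0,\tau]$ and to $0$ on $[2\tau,1]$. All these maps are Cartan maps. They move $\cF$ by less than $\varepsilon$ if $\tau$, the $U_j$ and the tolerance for $h^0_s$ are small enough.

Let $\omega\colon F\to[0,1]$ be continuous, zero on $S\cup\{w_1,\dots,w_n\}$, and equal to $1$ outside $(S\times[0,\tau))\cup\bigcup U_j'$. We may assume $a_0\geq0$. Put $a=(a_0,g)\in I$, where $g(w)=\omega(w)1_{E_w}$ off the collar and
\[
g(z,t)=\omega(z,t)1_{E_z}+\chi(t)\theta_z(a_0).
\]
Suppose that $1_{E_w}\neq 0$ and $\|g(w)\|<1$. Then $w\in U_j'$ for some $j$, or $w=(z,t)$ with $t<\tau$ and $\|\theta_z(a_0)\|<1$. In both cases $h_1(I)$ vanishes at $w$. The irreducible representations of $C_0$ are covered by the choice of $a_0$. Every finite-dimensional representation is a sum of irreducible ones and zero, so $(*)$ holds.
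\end{proof}

Let $C$ be a building block and $k\geq1$. The set $H=\Hom(C,M_k)$ of all homomorphisms is a finite-dimensional compact metrizable space. For a closed connected manifold $T$ and a non-zero projection $p\in C(T,M_r)$, consider the compact space
\[
K(p)=\{(\pi,t,E):\pi\in H,\ t\in T,\ E\text{ is a frame for }\pi\otimes p(t)\colon C\to M_k\otimes M_r\}.
\]
It is a locally trivial bundle over $T$.

We identify projections with their range bundles. For a Hermitian vector bundle $U$ of rank $n$, let $\Fr(U)$ be the bundle of unordered decompositions of the fibres into orthogonal lines. Its fibre is $U(n)/N_n$, where $N_n=\Tz\wr S_n$. If the irreducible summands of $\pi_0\in H$ have multiplicities $m_1,\dots,m_j$, then by Lemma~\ref{lem:frames}(ii) the part of $K(p)$ over $\pi_0$ is the closed manifold
\begin{equation}
\label{eq:Phi}
\Phi(p)=\Fr(\Cz^{m_1}\otimes p)\times_T\dots\times_T\Fr(\Cz^{m_j}\otimes p).
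\end{equation}
The next lemma says that $K(p)$ is locally controlled by these manifolds, uniformly in $p$.

\begin{lemma}
\label{lem:local}
For every $\pi_0\in H$ and open neighbourhood $O$ of $\pi_0$, there is an open neighbourhood $O'\subseteq O$ of $\pi_0$ such that, for all $p$, the inclusion $K(p)|_{O'}\to K(p)|_O$ is homotopic over $T$ to a map into $\Phi(p)$. Moreover, $H$ and $K(p)$ are compact ENRs.
\end{lemma}

\begin{proof}
Apply $(*)$ to $I=\ker\pi_0$, a small $\varepsilon$, and a finite set $\cF$ containing $1$, generators of $C$, and lifts $e^\nu_{ii'}$ of matrix units for $C/I$. Let $O'$ consist of those $\pi$ with $\|\pi(a)\|<1$ which are within $\varepsilon$ of $\pi_0$ on $\cF$. For $\pi\in O'$, the map $\pi h_1$ factors through $C/I$. The element
\[
(1-\pi_0(1))(1-\pi(1))+\sum_{\nu,i}\pi_0(e^\nu_{i1})\,\pi h_1(e^\nu_{1i})
\]
is close to $1$ and intertwines $\pi h_1$ with $\pi_0$. Let $u_\pi$ be its unitary part. The required homotopy is
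\[
(\pi,t,E)\longmapsto\big(\Ad(u_\pi^s)\circ\pi\circ h_s,\ t,\ \Ad(u_\pi^s\otimes1)(E)\big).
\]
It stays in $K(p)$ because $h_s$ is a Cartan map, and it stays over $O$ if $\varepsilon$ is small.

The tracks of this homotopy become uniformly small as $\varepsilon\to0$. As $\Phi(p)$ is a manifold, $K(p)$ is locally contractible. The same holds for $H$. Both spaces are finite-dimensional.
\end{proof}

\section{Frames of vector bundles}

Let $T_m=(S^2)^m$, with Hopf bundles $L_1,\dots,L_m$. For $I\subseteq[m]=\{1,\dots,m\}$, put $L_I=\bigotimes_{i\in I}L_i$ and $x_I=\prod_{i\in I}([L_i]-1)$. The $x_I$ form a basis of $K^0(T_m)$, and $K^1(T_m)=0$. Let $\kappa\colon K^0(T_m)\to\Zz$ be the coefficient of $x_{[m]}$. It is multiplicative for external products.

\begin{definition}
A primitive projection is a projection $p\in C(T_m,M_r)$ with $\kappa[p]=1$, together with a decomposition into pairwise orthogonal rank one projections in $C(T_m,M_r)$. A scalar projection is the unit of $M_r=C(T_0,M_r)$, with its standard decomposition.
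\end{definition}

From now on, $\cP$ denotes either of these two classes. Each contains $1\in\Cz$ and is closed under external tensor products. When considering a pair $p,q\in\cP$, we regard both as functions on the product $T$ of their base spaces.

For $N\geq1$, we call positive integers $(a_I)_{I\subseteq[m]}$ \emph{$N$-weights} if
\[
a_{[m]}=1\qquad\text{and}\qquad a_I\equiv(-1)^{m-|I|}\pmod N\quad\text{for all }I.
\]
For any $N$-weights, $\bigoplus_IL_I^{\oplus a_I}$ is primitive.

For a compact metrizable space $K$, let $\cM_l(K)$ be the space of unital homomorphisms $C(K)\to M_l$. We view its points as finitely supported projection-valued measures on $K$. This is a continuous covariant functor with an action of $U(l)$. It takes finite simplicial complexes to compact semialgebraic sets, and hence preserves compact ENRs. We extend it to CW-complexes by taking the union over finite subcomplexes. For a bundle $K\to T$ and a projection $q$ over $T$, let $\cM_q(K)\to T$ be the bundle whose fibre at $t$ consists of the projection-valued measures on $K_t$ with total mass $q(t)$.

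For a connected finite complex $K$, Segal \cite{Seg77} identified the homotopy groups of $\bigcup_l\cM_l(K)$ with the reduced connective $K$-homology of $K$. By \cite[Theorem~6.4.2]{DN}, the inclusion of $\cM_l(K)$ into this union is $2\lfloor l/2\rfloor$-connected. The Atiyah--Hirzebruch spectral sequence now gives the following.
\begin{enumerate}
\item[(M)] For every $d$ there is $d'$ such that, if $l\geq d'$ and a map $K\to K'$ of connected CW-complexes is an isomorphism on integral homology in degrees at most $d'$, then $\cM_l(K)\to\cM_l(K')$ is $d$-connected.
\end{enumerate}

Let $(p,q)$ and $(p',q')$ be pairs in $\cP$, over $T$ and $T'$. Tensoring a frame with the given decomposition of $p'(t')$ defines a map $K(p)\times T'\to K(p\otimes p')$, which leaves $\pi$ unchanged. Pushing measures forward and tensoring them with $q'(t')$ gives a map
\[
\cM_q(K(p))\times T'\to\cM_{q\otimes q'}(K(p\otimes p'))
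\]
over $T\times T'$. We call it \emph{amplification} by $(p',q')$. It restricts to the spaces \eqref{eq:Phi}.

\begin{proposition}
\label{prop:null}
Given $m_1,\dots,m_j\geq1$ and $p,q\in\cP$, there are $p',q'\in\cP$ such that the amplification map
\[
\cM_q(\Phi(p))\times T'\to\cM_{q\otimes q'}(\Phi(p\otimes p'))
\]
is homotopic over $T\times T'$ to a map which factors through $T\times T'$.
\end{proposition}

\begin{proof}
\emph{Step 1: stable frames.} A vector bundle $U$ with a section of $\Fr(U)$ is the same thing as a finite covering with a line bundle on its total space. Such bundles are classified by $\coprod_nBN_n$, the free $E_\infty$-space on $B\Tz$. Its group completion is $\Omega^\infty R$, where $R=\Sigma^\infty\Cz P^\infty_+$ \cite{Seg74}. Forgetting the frame gives a commutative square
\[
\begin{array}{ccc}
\coprod_nBN_n&\longrightarrow&\Omega^\infty R\\
\downarrow&&\downarrow\\
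\coprod_nBU(n)&\longrightarrow&\Omega^\infty ku
\end{array}
\]
which is compatible with direct sums and tensor products, and $R\to ku$ is a map of ring spectra (see \cite{GGN} for the multiplicativity of group completion). Its fibre $J$ is an $R$-module. Let $\beta=[L]-1\in\tilde R^0(S^2)=\pi_2(R)$. We need three facts.
\begin{enumerate}
\item[(a)] The map $R\to ku$ is a rational equivalence between spectra of finite type, so all homotopy groups of $J$ are finite (see also \cite{Seg73}).
\item[(b)] Snaith's theorem \cite{Sna} says that $R[\beta^{-1}]\to ku[\beta^{-1}]=KU$ is an equivalence. Thus $J[\beta^{-1}]=0$.
\item[(c)] The map $U(n)/N_n\to\Omega^\infty J$ between the vertical homotopy fibres is a homology isomorphism in a range of degrees which tends to infinity with $n$.
\end{enumerate}
For (c), both horizontal maps are homology isomorphisms in such a range on the components of rank $n$. For the lower map this is classical. For the upper map it follows from the group completion theorem and homological stability for $BN_n$ \cite[Part~I, \S~4]{CLM}. The components in the lower row are simply connected, so (c) follows from Zeeman's comparison theorem \cite{Zee}.

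For a vector bundle $U$ over a finite complex $Y$, let $\Fr^\st(U)\to Y$ be the homotopy pullback of the right-hand vertical map along the classifying map of $U$. The square gives a map $\Fr(U)\to\Fr^\st(U)$ over $Y$, which on fibres is the map in (c). Homotopy classes of sections of $\Fr^\st(U)$, if there are any, form a torsor under $J^0(Y)$. So two sections $E_0,E_1$ of $\Fr(U)$ have a difference class $\Delta(E_0,E_1)\in J^0(Y)$, which vanishes exactly when they are homotopic in $\Fr^\st(U)$. If $p'$ is a direct sum of line bundles over $T'$, with class $[p']\in R^0(T')$, then compatibility with tensor products gives
\begin{equation}
\label{eq:diff}
\Delta(E_0\otimes p',E_1\otimes p')=\Delta(E_0,E_1)\times[p']\in J^0(Y\times T').
\end{equation}

\emph{Step 2: choice of $p'$.} Take $Y=\Phi(p)$. The pullback of $\Cz^{m_i}\otimes p$ to $Y$ has a tautological frame, and a standard frame coming from the decomposition of $p$. Let $\Delta_i$ be their difference class. By (a) and (b), there are $N,m\geq1$ with $N\Delta_i=0$ and $\beta^m\Delta_i=0$ for all $i$.

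In the scalar case, let $p'$ be scalar with rank divisible by $N$. In the primitive case, let $p'=\bigoplus_IL_I^{\oplus a_I}$ over $T_m$, for $N$-weights $a_I$. Then in $R^0(T_m)$ we have
\[
[p']\equiv\prod_{i=1}^m([L_i]-1)=\beta\times\dots\times\beta\pmod N.
\]
In both cases $\Delta_i\times[p']=0$. Define $\Phi^\st$ as in \eqref{eq:Phi}, using $\Fr^\st$. By \eqref{eq:diff}, the composite
\[
\Phi(p)\times T'\to\Phi(p\otimes p')\to\Phi^\st(p\otimes p')
\]
is homotopic over $T\times T'$ to the map given by the standard frames.

\emph{Step 3: removing the stabilization.} Let $q'=1_l$ in the scalar case, and $q'=L\oplus\Cz^{l-1}$ over $S^2$ in the primitive case. Apply $\cM_{q\otimes q'}$ fibrewise to the homotopy from Step~2. We find that the amplification map, and the map given by the point mass at the standard frames, become homotopic over $T\times T'$ after composition with
\begin{equation}
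\label{eq:stab}
\cM_{q\otimes q'}(\Phi(p\otimes p'))\to\cM_{q\otimes q'}(\Phi^\st(p\otimes p')).
\end{equation}
Their common domain $\cM_q(\Phi(p))\times T'$ is a retract of a finite complex, of dimension $d$, say. We can increase $l$ and the rank of $p'$ without changing this domain; in the primitive case we increase $a_\emptyset$. By (c) and (M), we can therefore make \eqref{eq:stab} $(d+1)$-connected on fibres. Then the two maps are already homotopic over $T\times T'$.
\end{proof}

\section{Factorization of connecting maps}

\subsection{Selecting frames}

Fix a building block $C$, an integer $k$ and a metric on $H=\Hom(C,M_k)$. Let $Y$ be compact and metrizable, and $h\colon Y\to H$ continuous. An \emph{$\eta$-selection} for $h$ consists of $p,q\in\cP$ and a continuous map
\[
\sigma\colon Y\times T\to\cM_q(K(p))
\]
over $T$, such that $\pi$ is at distance less than $\eta$ from $h(y)$ whenever $(\pi,t,E)$ lies in the support of $\sigma_{y,t}$. Amplification preserves $\eta$-selections.

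\begin{proposition}
\label{prop:select}
For every $\eta>0$ there is $\delta\in(0,\eta]$ such that, for all $h\colon Y\to H$ and closed $Y_0\subseteq Y$, every $\delta$-selection for $h|_{Y_0}$ has an amplification which extends to an $\eta$-selection for $h$. In particular, $\eta$-selections always exist.
\end{proposition}

\begin{proof}
We first prove this for maps whose image has diameter less than $\delta$. For each $\pi_0\in H$, choose a neighbourhood $O$ of diameter less than $\eta$, and then $O'$ as in Lemma~\ref{lem:local}. Choose $\delta=\delta_0(\eta)\leq\eta$ such that every set of diameter at most $3\delta$ lies in some $O'$. This does not depend on $p$ or $q$.

Let $\sigma$ be a $\delta$-selection on $Y_0$. There is $\pi_0$ for which $h(Y)\subseteq O'$ and $\sigma$ is supported over $O'$. By Lemma~\ref{lem:local}, $\sigma$ is homotopic over $T$, through measures supported over $O$, to a map into $\cM_q(\Phi(p))$. By Proposition~\ref{prop:null}, an amplification of $\sigma$ is homotopic in the same sense to a map which is independent of $y$. That map extends over $Y$. The measures supported over $O$ form a bundle whose fibre is an open subset of a compact ENR. By homotopy extension, the amplification of $\sigma$ extends over $Y$ with supports over $O$. The extension is an $\eta$-selection.

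For the general case, let $n=\dim H$. Put $\eta_{n+1}=\eta$ and $\eta_i=\delta_0(\eta_{i+1})$, and let $\delta=\eta_0$. Cover $H$ by $n+1$ finite families $\mathcal U_0,\dots,\mathcal U_n$ of closed sets of diameter less than $\delta$, such that the members of each family are pairwise disjoint. Suppose we have an $\eta_i$-selection on the union of $Y_0$ with the preimages of the members of $\mathcal U_0,\dots,\mathcal U_{i-1}$. Apply the special case to the sets $h^{-1}(U)$, $U\in\mathcal U_i$, one at a time, each time amplifying all that has been constructed. These sets are disjoint, so the data prescribed on each of them form an $\eta_i$-selection. We obtain an $\eta_{i+1}$-selection, and induction completes the proof.
\end{proof}

For a matrix-valued function $f$ and a finitely supported projection-valued measure $\sigma$, we write
\[
\int f\,d\sigma=\sum_zf(z)\otimes\sigma(\{z\}).
\]
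This is a $*$-homomorphism in $f$. It is jointly continuous in continuous functions $f$ and in $\sigma$.

\subsection{Attaching cells}

Fix a building block $C$, a finite set of contractions $\cF\subseteq C$ containing $1$, and $\varepsilon>0$.

\begin{definition}
Let $\varphi\colon C\to B$ be a homomorphism and $b\in\varphi(1)B\varphi(1)$ a contraction. A factorization of $(\varphi,b)$ consists of a building block $C'$, a Cartan map $\iota\colon C\to C'$, a homomorphism $\psi\colon C'\to B$ and an element $c\in C'$, such that
\begin{itemize}
\item $\|\psi(c)-b\|<2\varepsilon$;
\item there is a homotopy $(\varphi_s)$ of homomorphisms from $\varphi$ to $\psi\iota$ with $\|\varphi_s(a)-\varphi(a)\|<\varepsilon$ for all $a\in\cF$ and all $s$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:extend}
Let $B$ be obtained from $B_0$ by attaching finitely many cells, with quotient map $\varrho\colon B\to B_0$. Suppose that $(\varrho\varphi,\varrho(b))$ has a factorization $(C_0,\iota_0,\psi_0,c_0)$. Then there are a projection $e\in C(T,M_r)$ in $\cP$ and a factorization $(C_1,\iota,\psi,c)$ of $(\varphi\otimes e,b\otimes e)$, with target $B\otimes C(T,M_r)$, such that
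\[
(\varrho\otimes\id)(\psi(C_1))\subseteq B_0\otimes e.
\]
\end{proposition}

\begin{proof}
Tensoring with $C(T,M_r)$ preserves factorizations and does not change the number of cells. By induction we may therefore assume that $B$ is given by \eqref{eq:cell}. Put $H=\Hom(C,M_k)$ and $H_0=\Hom(C_0,M_k)$, with spaces of frames $K(p)$ and $K_0(p)$. For $x\in X$, write $\varphi_x\in H$ and $b(x)$ for the values of $\varphi$ and $b$. The homomorphism $\partial\psi_0$ gives a map $X_0\to H_0$, $x\mapsto\rho_x$.

\emph{Step 1: adjusting $\varphi$ near $X_0$.} Since $H_0$ and $H$ are ENRs, we can extend $\rho$ to a closed neighbourhood $X_1$ of $X_0$, and extend the given homotopy from $\varphi_x$ to $\rho_x\iota_0$ over $X_1$. After shrinking $X_1$, the two strict inequalities in the definition of a factorization hold on $X_1$. Choose a continuous $u\colon X\to[0,3]$ which is $0$ on $X_0$ and $3$ outside the interior of $X_1$, and cut the homotopy off over $\{2\leq u\leq3\}$.

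We obtain $\varphi'\colon C\to B$ with $\varrho\varphi'=\psi_0\iota_0$, and $\varepsilon'>0$, with the following properties. There is a homotopy from $\varphi$ to $\varphi'$ which moves $\cF$ by less than $\varepsilon-\varepsilon'$, and
\[
\varphi'_x=\rho_x\iota_0,\qquad\|\rho_x(c_0)-b(x)\|<2\varepsilon-\varepsilon'\qquad\text{whenever }u(x)\leq2.
\]

\emph{Step 2: selections.} Let $\lambda$ and $\lambda_0$ be local path functions for $H$ and $H_0$. Choose $\eta>0$ such that, for points of $H$ at distance at most $\eta$, the path given by $\lambda$ is defined and moves $\cF$ by less than $\varepsilon'$. Take $\delta$ for $H$ and $\eta$ from Proposition~\ref{prop:select}. Choose $\eta_0>0$ such that, for $\rho,\pi\in H_0$ at distance at most $\eta_0$, the path $\lambda_0(\rho,\pi,\cdot)$ is defined, its composite with $\iota_0$ stays at distance less than $\delta$ from $\rho\iota_0$, and $\|\pi(c_0)-\rho(c_0)\|<\varepsilon'$.

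Proposition~\ref{prop:select}, applied to $C_0$, gives an $\eta_0$-selection $\sigma^0$ for $\rho$ on $\{u\leq2\}$. As $\iota_0$ is a Cartan map, we have a map
\[
g\colon K_0(p)\to K(p),\qquad g(\pi,t,E)=(\pi\iota_0,t,E),
\]
which commutes with amplification. The pushforward $g_*\sigma^0$ is a $\delta$-selection for $\varphi'$ on $\{u=2\}$. After amplifying $\sigma^0$, it extends to an $\eta$-selection $\sigma$ for $\varphi'$ on $\{u\geq2\}$. Let $p,q$ and $T$ now refer to these two selections, and put $e=p\otimes q$. For a point $z=(\pi,t,E)$ of either space of frames, write $\pi_z=\pi$ and $p_z=p(t)$.

\emph{Step 3: the new building block.} Let $\mathrm{Cyl}(g)$ be the mapping cylinder of $g$. Its points are those of $K(p)$ and the points $[z,s]$, for $z\in K_0(p)$ and $s\in[0,1]$, with $[z,1]=g(z)$. Let $Q$ be the closed unit ball of $M_k$, and set
\[
F=\mathrm{Cyl}(g)\times Q,\qquad S=\{([z,0],y):z\in K_0(p),\ y\in Q\}.
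\]
Then $F$ is a compact ENR and $S$ has a collar. Let $w\mapsto\bar w$ be the projection $F\to K(p)$, and let $E_w$ be the frame of $\bar w$. Put $\theta_{([z,0],y)}=\pi_z\otimes p_z$. By Lemma~\ref{lem:block}, formula \eqref{eq:block} defines a building block $C_1$. Define
\[
\iota(a)=\big(\iota_0(a),\ w\mapsto\pi_{\bar w}(a)\otimes p_{\bar w}\big).
\]
This is a Cartan map $C\to C_1$, since $E_w$ is a frame for $\pi_{\bar w}\otimes p_{\bar w}$. Define $c=(c_0,f_c)\in C_1$ by
\begin{align*}
f_c([z,s],y)&=\big((1-s)\pi_z(c_0)+s\,\pi_z(1)y\pi_z(1)\big)\otimes p_z&&(z\in K_0(p)),\\
f_c(z,y)&=\pi_z(1)y\pi_z(1)\otimes p_z&&(z\in K(p)).
\end{align*}

\emph{Step 4: the map back.} For $(a,f)\in C_1$, let $\psi(a,f)$ have $B_0$-component $\psi_0(a)\otimes e$, and let its value at $(x,t)\in X\times T$ be
\[
\begin{cases}
\displaystyle\int\lambda_0(\rho_x,\pi_z,u(x))(a)\otimes p(t)\,d\sigma^0_{x,t}(z)&\text{if }0\leq u(x)\leq1,\\[2ex]
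\displaystyle\int f\big([z,u(x)-1],b(x)\big)\,d\sigma^0_{x,t}(z)&\text{if }1\leq u(x)\leq2,\\[2ex]
\displaystyle\int f(z,b(x))\,d\sigma_{x,t}(z)&\text{if }2\leq u(x).
\end{cases}
\]
The formulas agree at $u=1$ because $f|_S=\theta(a)$, and at $u=2$ because $\sigma=g_*\sigma^0$ there. For $x\in X_0$ the value is $\rho_x(a)\otimes e(t)$. So $\psi$ is a homomorphism into $B\otimes C(T,M_r)$.

The value of $\psi\iota(a)$ at $(x,t)$ is the integral of $\pi_{x,z}(a)\otimes p(t)$. In the three regions, $\pi_{x,z}\in H$ is $\lambda_0(\rho_x,\pi_z,u(x))\iota_0$, $\pi_z\iota_0$ and $\pi_z$, respectively. For $z$ in the support, $\pi_{x,z}$ is within $\eta$ of $\varphi'_x$, and it equals $\varphi'_x$ when $x\in X_0$. Replacing $\pi_{x,z}$ by $\lambda(\varphi'_x,\pi_{x,z},s)$ gives a homotopy from $\varphi'\otimes e$ to $\psi\iota$. It is constant on the $B_0$-component and moves $\cF$ by less than $\varepsilon'$. Together with Step~1, this is the required homotopy.

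Finally, since $1\in\cF$, we have $\|\pi_{x,z}(1)-\varphi_x(1)\|<\varepsilon$ on the supports. Thus compression by $\pi_{x,z}(1)$ changes $b(x)$ by less than $2\varepsilon$. Decreasing $\eta_0$ in Step~2 if necessary, we may assume that the paths $\lambda_0(\rho_x,\pi_z,\cdot)$ move $c_0$ by less than $\varepsilon'$. Then all three integrands for $\psi(c)$ are within $2\varepsilon$ of $b(x)\otimes p(t)$. Hence $\|\psi(c)-b\otimes e\|<2\varepsilon$.
\end{proof}

\subsection{Joining two solutions}

Let $V$ be a vector bundle over $T_m$ with $\kappa[V]=1$, and let $\End(V)$ be the C*-algebra of its endomorphisms. For $N\geq1$, put
\[
W(V,N)=\{f\in C([0,1],\End(V)\otimes M_N): f(0)\in\End(V)\otimes1,\ f(1)\in1\otimes M_N\}.
\]

\begin{theorem}
\label{thm:factor}
Let $C$ be a building block, $B$ a finitely generated unital subhomogeneous C*-algebra, $\varphi\colon C\to B$ a unital homomorphism and $b\in B$ a contraction. Let $\cF\subseteq C$ be a finite set of contractions and $0<\varepsilon<1$. Then there are an algebra $W=W(V,N)$ as above, a building block $C'$, a Cartan map $\iota\colon C\to C'$, a unital homomorphism $\psi\colon C'\to B\otimes W$ and $c\in C'$ such that
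\[
\|\psi\iota(a)-\varphi(a)\otimes1\|<6\varepsilon\quad(a\in\cF),\qquad\|\psi(c)-b\otimes1\|<6\varepsilon.
\]
\end{theorem}

\begin{proof}
We may assume that $1\in\cF$. By \S~\ref{ss:ASH}, we can apply Proposition~\ref{prop:extend} with $B_0=0$ and the class of primitive projections. We get a primitive $e\in A_1=C(T,M_r)$ and a factorization of $(\varphi\otimes e,b\otimes e)$ with target $B\otimes A_1$. Consider
\[
\tilde B=\{f\in C([0,1],B\otimes A_1):f(1)\in B\otimes e\},
\]
with quotient map $\ev_0\colon\tilde B\to B\otimes A_1$.

This algebra is obtained from $B\otimes A_1$ by attaching finitely many cells. First attach the cells of $B$, to get the algebra $(B\otimes A_1)\oplus B$ of endpoint values. Then, for each cell $(X,X_0)$ of $B$ in turn, attach $X\times T\times[0,1]$ along
\[
(X_0\times T\times[0,1])\cup(X\times T\times\{0,1\}).
\]

Regard $\varphi\otimes e$ and $b\otimes e$ as constant in the interval variable. Apply Proposition~\ref{prop:extend} to $\tilde B$, now with the class of scalar projections. We obtain $N$ and a factorization $(C',\iota,\psi',c)$ of $(\varphi\otimes e\otimes1_N,\,b\otimes e\otimes1_N)$, such that $\psi'$ takes values in
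\[
\hat B=\{f\in\tilde B\otimes M_N:f(0)\in B\otimes A_1\otimes1_N\}.
\]
The corner of $\hat B$ given by $\hat e=1\otimes e\otimes1_N$ is $B\otimes W(V,N)$, where $V$ is the range of $e$. Since $\|\psi'(1)-\hat e\|<\varepsilon$, there is a unitary $v$ in the unitization of $\hat B$ with $v\psi'(1)v^*=\hat e$ and $\|v-1\|\leq2\varepsilon$. Take $\psi=\Ad(v)\circ\psi'$.
\end{proof}

\section{C*-diagonals in $\cZ$-stable ASH-algebras}

In order to iterate Theorem~\ref{thm:factor}, we need $W(V,N)$ to be part of a filtration of $\cZ$.

\begin{proposition}
\label{prop:Z}
If $\kappa[V]=1$, then $\cZ$ has a filtration whose first term is isomorphic to $W(V,N)$.
\end{proposition}

\begin{proof}
Write $W=W(V,N)$. We construct two injective unital homomorphisms out of $W$. One kills $K_1$, and the other is full and contracts traces.

\emph{The first map.} There is an exact sequence
\[
0\to K_0(W)\to K^0(T_m)\oplus\Zz\xrightarrow{\ (\xi,j)\mapsto N\xi-j[V]\ }K^0(T_m)\to K_1(W)\to0.
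\]
As $K^0(T_m)=\Zz[V]\oplus\ker\kappa$, we get $K_0(W)=\Zz[1]$ and $K_1(W)=\ker\kappa/N\ker\kappa$.

Let $s_I\colon T_m\to T_m$ replace the coordinates outside $I$ by a base point. For $N$-weights $a_I$, put $V'=\bigoplus_I(s_I^*V)^{\oplus a_I}$ and define
\[
\alpha\colon\End(V)\to\End(V'),\qquad\alpha(f)=\bigoplus_I(f\circ s_I)^{\oplus a_I}.
\]
Then $\alpha_*(x_{I'})=(\sum_{I\supseteq I'}a_I)\,x_{I'}$. The coefficient is $1$ if $I'=[m]$, and is divisible by $N$ otherwise. So $\kappa[V']=1$, and $\alpha$ induces a unital embedding $W(V,N)\to W(V',N)$ which is zero on $K_1$.

\emph{The second map.} The homomorphism $W\to W\otimes M_N$, $f\mapsto f\otimes1$, is homotopic to $f\mapsto1\otimes f(1)$, where $f(1)$ is viewed in $M_N$. To see this, first conjugate by a path of unitaries in $M_N\otimes M_N$ from $1$ to the flip. Then replace $f(s)$ by $f(\max(s,s'))$ and let $s'$ run from $0$ to $1$. The boundary conditions hold throughout.

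Let $n$ be the rank of $V$. Tensor this homotopy with $1_n$, and continue it by point evaluations along a surjective path in $[0,1]\times T_m$ which starts in $\{1\}\times T_m$. This gives a path of unital homomorphisms $\mu_s\colon W\to W\otimes M_{nN}$ with $\mu_0=\id\otimes1$ and $\mu_s=1\otimes\pi_s$ for $s\geq\frac12$, where the representations $\pi_s$ separate the elements of $W$.

Let $\Lambda$ be the unitization of $C_0((0,1],M_{nN})$. Our path is a unital embedding $\mu\colon W\to W\otimes\Lambda$ which is homotopic to $\id\otimes1$. The cone $C_0((0,1],M_{nN})$ embeds into $C_0((0,1),M_d)$ for $d\geq nN$. Hence $\Lambda$ embeds unitally into a term of the standard filtration of $\cZ$, and we regard $\mu$ as a map $W\to W\otimes\cZ$.

For $0\neq f\in W$, choose $s>\frac12$ with $\pi_s(f)\neq0$. Multiplying $\mu(f)$ by a scalar function in $\Lambda$ supported near $s$ gives a non-zero element of $1\otimes\cZ$. So $\mu(f)$ is full.

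The traces of $W\otimes\cZ$ have the form $\tau\otimes\tau_\cZ$. On $\Lambda$, the trace $\tau_\cZ$ is given by a probability measure $\nu$ on $[0,1]$ with full support. For tracial states $\tau,\tau'$ of $W$, we therefore have
\[
\|((\tau-\tau')\otimes\tau_\cZ)\circ\mu\|\leq\nu([0,\tfrac12))\,\|\tau-\tau'\|,\qquad\text{with }\nu([0,\tfrac12))<1.
\]
So some iterate $W\to W\otimes\cZ^{\otimes k}$ of $\mu$ contracts distances between traces by a factor of at least $2$.

\emph{The limit.} Follow this iterate by the first map, and repeat the construction with $W(V',N)$. We obtain an inductive system $W_j\otimes\cZ^{\otimes k_j}$, starting with $W$, whose connecting maps are unital and injective. Its limit is simple, has a unique trace, and has $K_0=\Zz[1]$ and $K_1=0$. It is $\cZ$-stable, being a limit of $\cZ$-stable algebras \cite{TW}.

Since $\Lambda$ lies in a term of the standard filtration, we can replace the factors $\cZ$ by sufficiently large dimension drop algebras at each stage. This gives a filtration of the limit beginning with $W$. In particular, the limit is nuclear and satisfies the UCT. By \S~\ref{ss:ASH}, it is isomorphic to $\cZ$.
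\end{proof}

\begin{theorem}
\label{thm:main}
If $A$ is a separable ASH-algebra, then $A\otimes\cZ$ has a C*-diagonal.
\end{theorem}

\begin{proof}
Assume first that $A$ is unital. Put $A_n=A\otimes\cZ^{\otimes n}$, a subalgebra of $A_\infty=A\otimes\cZ^{\otimes\infty}\cong A\otimes\cZ$. Choose contractions $b_n\in A_n$, $n\geq0$, such that every tail of the sequence is dense in the unit ball of $A_\infty$.

We construct building blocks $C_n$, Cartan maps $\iota_n\colon C_n\to C_{n+1}$, unital homomorphisms $\psi_n\colon C_n\to A_n$, finite generating sets $\cF_n\subseteq C_n$ and elements $c_{n+1}\in\cF_{n+1}$ such that
\begin{enumerate}
\item[(1)] $\psi_n(C_n)$ lies in a term of some filtration of $A_n$;
\item[(2)] $\iota_n(\cF_n)\subseteq\cF_{n+1}$, and $\|\psi_{n+1}\iota_n(a)-\psi_n(a)\|<2^{-n}$ for $a\in\cF_n$;
\item[(3)] $\|\psi_{n+1}(c_{n+1})-b_n\|<2^{-n}$.
\end{enumerate}
Start with $C_0=\Cz$. Given stage $n$, choose a contraction $b$ within $2^{-n-1}$ of $b_n$ which lies in a term of the filtration in (1). Then $B=C^*(\psi_n(C_n),b)$ is finitely generated, unital and subhomogeneous. Apply Theorem~\ref{thm:factor} to $\psi_n$, $b$ and a rescaling of $\cF_n$, with $\varepsilon$ small enough. It gives $C_{n+1}$, $\iota_n$, $c_{n+1}$ and $\psi_{n+1}\colon C_{n+1}\to B\otimes W$ satisfying the estimates in (2) and (3). Embed $W$ into the next tensor factor $\cZ$ by Proposition~\ref{prop:Z}. The tensor product of the two filtrations shows that (1) holds for $n+1$. Finally, choose a finite generating set $\cF_{n+1}$ containing $c_{n+1}$ and $\iota_n(\cF_n)$.

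By (2), the maps $\psi_m\iota_{m-1}\cdots\iota_n$ converge as $m\to\infty$ on $\cF_n$, and hence pointwise on $C_n$. The limits define a homomorphism $\Psi\colon\varinjlim C_n\to A_\infty$. By (2) and (3), $\|\Psi(c_{n+1})-b_n\|<2^{1-n}$. So $\Psi$ is surjective, and Lemma~\ref{lem:limit} shows that $A\otimes\cZ$ and all of its ideals have C*-diagonals.

If $A$ is not unital, then its unitization $A^\sim$ is ASH, and $A\otimes\cZ$ is an ideal of $A^\sim\otimes\cZ$.
\end{proof}

The groupoid statement in Theorem~\ref{intro:main} now follows from \cite{Kum,Ren}.

\begin{corollary}
\label{cor:ideal}
Let $A$ be a separable ASH-algebra with finite nuclear dimension and no non-zero elementary subquotient. If its primitive ideal space is Hausdorff or has a basis of compact open sets, then $A$ has a C*-diagonal. This applies to AH-algebras with bounded dimension, the ideal property and no non-zero elementary subquotient.
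\end{corollary}

\begin{proof}
Subquotients of $A$ are ASH, so no simple subquotient is purely infinite. Together with the hypotheses, this implies that $A$ is $\cZ$-stable \cite[Theorem~1.2]{RT}. Now apply Theorem~\ref{thm:main}. For the last statement, bounded dimension gives finite nuclear dimension, and the ideal property gives a basis of compact open sets.
\end{proof}

The next observation shows that Theorem~\ref{thm:main} does not extend to C*-algebras of type~I.

\begin{proposition}
\label{prop:toeplitz}
If $\mathcal T$ is the Toeplitz algebra, then $\mathcal T\otimes\cZ$ has no C*-diagonal.
\end{proposition}

\begin{proof}
Suppose that $D$ is a C*-diagonal. Its image in $C(\Tz)\otimes\cZ$ has the extension property, so it is maximal abelian and contains the centre. Hence there is a normal element $a\in D$ with $a-s\otimes1\in\mathcal K\otimes\cZ$, where $s$ is the unilateral shift. Embed $\cZ$ unitally into the hyperfinite II$_1$ factor $\mathcal R$. In $B(\ell^2)\mathbin{\bar\otimes}\mathcal R$, the element $a$ is Fredholm in the sense of \cite{Bre}, and has the same index $-1$ as $s\otimes1$. But a normal Fredholm element has index $0$.
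\end{proof}

The proof of Theorem~\ref{thm:main} uses that the subhomogeneous subalgebras are nested, since the image of each building block has to lie exactly in a later one.

\begin{question}
Let $A$ be a separable C*-algebra in which every finite set can be approximated by a subhomogeneous subalgebra. Does $A\otimes\cZ$ have a C*-diagonal?
\end{question}

\end{document}
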